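# Randomization versus independent errors in factorial experiments: convex comparisons, data-driven specifications, and design-based risks

Claude

*Autonomous unpublished manuscript*

## Abstract

Experiments with many factors are often analyzed by regressions whose specifications are chosen from the data. The theory of such procedures assumes independent errors, and its design-based counterpart has been developed one procedure at a time. We compare the two frameworks directly. For any potential outcomes, number of factors, and treatment group sizes, the outcome vector under complete randomization is dominated in convex order by a vector with independent entries. These entries follow the marginal distributions of the potential outcomes after an explicit stretch, which is negligible under Hájek's condition and is of optimal order for binary outcomes. This extends Hoeffding's comparison theorem from surveys to experiments. We also show that every convex Lipschitz function of the data has the same mean in the two frameworks, up to a dimension-free constant. It follows that the lasso, ridge regression, and all other convex penalized regressions have asymptotically the same risk under randomization as under independent errors once the risk exceeds the scale of that constant. A similar result holds for arbitrary penalties, including best-subset selection. The comparison further justifies robust standard errors for post-selection inference over exponentially many regression coefficients.

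## 1. Introduction

A $2^K$ factorial experiment quickly has more effects than its units can estimate precisely. Analysts respond by dropping or shrinking terms, usually after seeing the data. Zhao and Ding (2022) derived the design-based properties of saturated and unsaturated regressions with a fixed number of factors and a prespecified model. They left open the lasso, ridge regression, model selection, and post-selection inference, noting that these are well studied under the classical linear model but not under randomization alone.

Later work treats particular procedures. Shi, Wang and Ding (2023) analyzed forward selection in replicated, nearly uniform designs, and proved selection consistency under conditions on the effect sizes. Shi and Ding (2022) proved Berry–Esseen bounds for linear and quadratic statistics with a diverging number of treatments. These results go through Normal approximations. They do not say whether the large body of theory for the linear model remains correct when the only randomness is the assignment.

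In survey sampling, a basic tool for this purpose is Theorem 4 of Hoeffding (1963): a convex function of the sample total has a smaller mean without replacement than with replacement. That theorem does not apply to experiments, in which each treatment group reveals a different variable and the groups compete for the same units.

We give three main results. First, we prove a comparison theorem for completely randomized experiments. It applies to every convex function of the whole outcome vector and has no conditions on the potential outcomes or the group sizes. Second, we bound the discrepancy between the two frameworks in both directions, by a constant that involves neither the number of units nor the number of treatments. Third, we transfer the risk of any penalized least-squares procedure from the linear model to the randomization model, leading constant included, and derive post-selection intervals from robust standard errors.

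The closest earlier results are the following. Barber (2024) obtained Hoeffding and Bernstein inequalities with asymptotically sharp constants for weighted sums of exchangeable variables. These cover linear statistics in the absence of treatment effects. Talagrand (1995) and Adamczak, Chafaï and Wolff (2016) proved concentration inequalities for random permutations. Those bound the fluctuations of a convex statistic but do not locate its center. Han and Niles-Weed (2024) compared noisy exchangeable permutation mixtures with product measures. To our knowledge, Theorems 1–3 below are new.

Several ideas in the proofs come from elsewhere. Coupling a design with independent draws goes back to Hájek (1960), and Ben-Hamou, Peres and Salez (2018) used a martingale coupling to extend Hoeffding's theorem to weighted sampling. Theorem 2 is a weak transport bound in the sense of Marton (1996) and Gozlan et al. (2017). Recovering the error of a regression from a convex value function is in the spirit of Chatterjee (2014). Our new ingredient is a coupling in which the runs of the experiment pick their units in random order and according to random rankings. It reduces the $N$-dimensional comparison to a one-dimensional majorization.

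Write $[N]=\{1,\ldots,N\}$, $\mathcal I(\cdot)$ for the indicator function, and $\|\cdot\|$ for the Euclidean norm. Convex functions are real-valued unless stated otherwise. For a convex $\phi$, let $\nabla\phi$ be any choice of subgradient. All proofs are in the Supplementary Material.

## 2. Framework, complete randomization, and the companion linear model

An experiment has $N\ge2$ units and treatment combinations $z\in\mathcal T=\{0,1\}^K$. Unit $i$ has fixed potential outcomes $Y_i(z)$, with average $\bar Y(z)$ over the units (Dasgupta, Pillai and Rubin, 2015). The design prespecifies group sizes $N_z$ that sum to $N$. We allow $N_z=0$ and $N_z=1$, so unbalanced, unreplicated, and fractional designs are included, and $2^K$ may far exceed $N$. The comparison results do not use the factorial structure and hold for any set of treatments.

List the treatments to be applied as $z_1,\ldots,z_N$, with $z$ repeated $N_z$ times, and call $t\in[N]$ a run. Put $y_t(i)=Y_i(z_t)$. Let $\mu_t=\bar Y(z_t)$, $\sigma_t^2=N^{-1}\sum_i\{y_t(i)-\mu_t\}^2$, and $R_t=\max_i y_t(i)-\min_i y_t(i)$.

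Complete randomization gives unit $\rho(t)$ to run $t$, where $\rho$ is a uniformly random permutation. The observed outcomes and their errors are
$$Y=\big(y_t\{\rho(t)\}\big)_{t\in[N]},\qquad \epsilon=Y-\mu .$$

**Definition 1.** The companion linear model is $\tilde Y=\mu+\tilde\epsilon$, where $\tilde Y_t=y_t(I_t)$ and $I_1,\ldots,I_N$ are independent and uniform on $[N]$.

This is the classical saturated linear model with fixed regressors and independent, heteroskedastic errors. Each $\tilde Y_t$ has the same distribution as $Y_t$. The joint distribution of $Y$ also depends on the unidentifiable association between potential outcomes under different treatments, whereas that of $\tilde Y$ does not.

Neyman's covariance formula gives $\operatorname{cov}(\epsilon)\le N(N-1)^{-1}\operatorname{cov}(\tilde\epsilon)$; see Li and Ding (2017). This compares the two models for linear estimators under squared loss. Data-driven specifications are nonlinear and depend on many coordinates at once, so they need a comparison of the full distributions.

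Our results hold for an arbitrary real array $\{y_t(i)\}$. We may therefore weight or transform each run separately before applying them.

## 3. Binary outcomes

Binary outcomes show both the form of the comparison and its limits.

**Proposition 1.** Suppose the outcomes are binary and $\eta\le\mu_t\le1-\eta$ for all $t$ and some $\eta>0$. Then every convex $\phi$ on $\mathbb R^N$ satisfies
$$E\phi(\epsilon)\le E\phi(c\,\tilde\epsilon),\tag{1}$$
with $c=1+2\{N\eta(1-\eta)\}^{-1/2}$.

Randomization is thus no less precise than independent sampling under any convex criterion, up to a factor $1+O(N^{-1/2})$ on the errors. The factor does not depend on $K$ or on the replication. Unlike in Hoeffding's theorem, it cannot be one.

**Proposition 2.** Suppose there are no treatment effects, $r$ units have outcome one, and the others have outcome zero, where $1\le r<N$. Let $v=r(N-r)/N$. If (1) holds with some $c>0$ for all convex $\phi$, then $c\ge1+v^{-1/2}/5$. If $r=1$, then
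$$c\ge c_N^*=\{1-(1-1/N)^{N-1}\}^{-1}.$$

Proposition 1 gives $c=1+2v^{-1/2}$ in this example, so its inflation is optimal up to a factor of ten. Proposition 2 also shows that rare values need more inflation than common ones. This suggests the general construction.

## 4. A general theory for arbitrary outcomes

### 4.1. A comparison in convex order

For $r\in[N-1]$, let
$$p_r=r/N,\qquad c_r=1+\min\big[1,\;2\{Np_r(1-p_r)\}^{-1/2}\big].$$
Sort the values $y_t(i)$ in decreasing order, and let $a_{tr}\ge0$ be the gap between the $r$th and $(r+1)$th values, so that $\sum_ra_{tr}=R_t$. For $u\in(0,1]$, define
$$q_t(u)=\mu_t+\sum_{r=1}^{N-1}a_{tr}\{\mathcal I(u\le p_r)-p_r\},\qquad q_t^+(u)=\mu_t+\sum_{r=1}^{N-1}c_ra_{tr}\{\mathcal I(u\le p_r)-p_r\}.$$
Then $q_t(u)$ is the $\lceil Nu\rceil$th largest value. With $U_1,\ldots,U_N$ independent and uniform on $(0,1]$, we may take $\tilde Y_t=q_t(U_t)$.

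**Definition 2.** The stretched linear model is $Y^+=\{q_t^+(U_t)\}_{t\in[N]}$.

It widens the $r$th gap by the factor $c_r$ and keeps the mean fixed. Its entries are independent, and their distributions depend only on the marginal distributions of the potential outcomes.

**Theorem 1.** Under complete randomization, every convex $\phi$ on $\mathbb R^N$ satisfies
$$E\phi(Y)\le E\phi(Y^+).\tag{2}$$
Each $Y_t^+$ has mean $\mu_t$ and range at most $2R_t$, and
$$E(Y_t^+-\tilde Y_t)^2\le4R_t^2/N .\tag{3}$$
Inequality (2) remains true if the $c_r$ are replaced by larger numbers.

By (3), the stretch is negligible relative to $\sigma_t$ when $R_t^2/(N\sigma_t^2)\to0$. This is Hájek's condition, the usual requirement for design-based central limit theorems. Theorem 1 itself requires no condition. Any bound on the mean of a convex function of independent variables, such as a moment generating function, a norm, or the supremum of a linear process, now holds under randomization. We record three consequences.

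**Corollary 1.** Let $0<\alpha<1$ and $L=\log(1/\alpha)$.

(i) Let $\phi$ be convex, and let $m_\alpha$ be the mean of the upper $\alpha$ tail of $\phi(Y^+)$. Then $\operatorname{pr}\{\phi(Y)>m_\alpha\}\le\alpha$.

(ii) If $\sum_tu_t^2\sigma_t^2\le v$ and $\max_t|u_t|R_t\le m$, then
$$\operatorname{pr}\Big\{\sum_tu_t\epsilon_t>(v^{1/2}+2m)(2L)^{1/2}+2mL/3\Big\}\le\alpha .$$

(iii) If $\phi$ is convex and $|\phi(y)-\phi(y')|^2\le\sum_t(y_t-y_t')^2/R_t^2$, omitting runs with $R_t=0$, then
$$\operatorname{pr}\big[\phi(Y)>E\phi(\tilde Y)+2+\{8(L+1)\}^{1/2}\big]\le\alpha .$$

Part (i) converts a model-based calculation into a finite-sample design-based critical value, by replacing a quantile with a tail mean. Part (ii) is Bernstein's inequality with the leading constant of the independent case.

### 4.2. A dimension-free equivalence

The comparison can be reversed up to a constant. Define
$$B=2\Big(N^{-1}\sum_{t=1}^NR_t^2\Big)^{1/2}.$$
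For outcomes in $[0,1]$ we have $B\le2$, whatever the design.

**Theorem 2.** Under complete randomization, every convex $\phi$ on $\mathbb R^N$ satisfies
$$-B\{E\|\nabla\phi(\tilde Y)\|^2\}^{1/2}\le E\phi(Y)-E\phi(\tilde Y)\le B\{E\|\nabla\phi(Y)\|^2\}^{1/2}.$$
In particular, $|E\phi(Y)-E\phi(\tilde Y)|\le B$ if $\phi$ is convex and 1-Lipschitz. If $\phi$ is 1-Lipschitz but not convex, the difference is at most $N^{1/4}B/2$.

The error vectors have length of order $N^{1/2}$, yet no convex Lipschitz statistic separates the means under the two models by more than a constant.

**Remark 1.** These bounds are sharp in order. In the example of Proposition 2 with $r=N/2$, where $B=2$, convex 1-Lipschitz functions attain differences of at least $1/5$ in each direction. A nonconvex one attains a difference of order $N^{1/4}$.

### 4.3. Vector outcomes

Covariates and multiple outcomes make $y_t(i)$ a vector. A comparison then holds with a universal constant.

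**Proposition 3.** If the $y_t(i)$ are vectors of any finite dimension, then (1) holds for all convex $\phi$ with $c=c_N^*$. This constant is the best possible for every $N$, and it tends to $e/(e-1)$.

## 5. Factor-based regression with data-driven specifications

### 5.1. Risks of penalized regressions

Let $\theta\in\mathbb R^N$ denote a vector of fitted values for the runs, and consider
$$\hat\theta(Y)\in\arg\min_\theta\big\{\tfrac12\|Y-\theta\|^2+\operatorname{pen}(\theta)\big\}.\tag{4}$$
The penalty is any prespecified lower semicontinuous function into $[0,\infty]$ that is not identically infinite. Ties are broken by any fixed rule.

With $F$ the design matrix of the saturated factor-based regression, a penalty on the coefficients $\gamma$ induces one on $\theta=F\gamma$. Thus (4) includes prespecified unsaturated regressions, ridge regression, the lasso, and hierarchical group penalties. It also includes penalized selection over any family of specifications, with or without heredity restrictions.

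The design-based risk is $M=E\|\hat\theta(Y)-\mu\|^2$. For $\lambda>0$, let $\tilde M(\lambda)$ be the same risk when the data are $\mu+\tilde\epsilon/\lambda$ and the penalty is $\operatorname{pen}/\lambda$. Then $\tilde M=\tilde M(1)$ is the risk of (4) under the companion linear model.

**Theorem 3.** Under complete randomization:

(i) if the penalty is convex, then
$$|M^{1/4}-\tilde M^{1/4}|\le(2B)^{1/2};$$

(ii) for any penalty and any $0<h<1$,
$$(1-h)\tilde M(1+h)-16B^2/h^3\le M\le(1+h)\tilde M(1-h)+16B^2/h^3 .$$

By (i), $M/\tilde M\to1$ whenever $\tilde M/B^2\to\infty$. For bounded outcomes, $B^2$ is of the order of the cost of estimating a single parameter. The two risks therefore agree to first order whenever the effective number of parameters diverges. This needs no sparsity, no signal-strength condition, no condition on $F$, and no restriction on treatment effect heterogeneity. The specification may also be wrong.

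Part (ii) allows a small change in the noise level because hard selection can be discontinuous in it. A model-based oracle inequality that tolerates such a change holds under randomization with asymptotically the same leading constant. If also $\tilde M(\lambda_N)/\tilde M\to1$ whenever $\lambda_N\to1$, then $\tilde M/B^2\to\infty$ again implies $M/\tilde M\to1$; take $h=(B^2/\tilde M)^{1/4}$.

**Remark 2.** Applying Theorem 3 to the array $w_t^{1/2}y_t(i)$ covers weighted least squares, with $B^2=4N^{-1}\sum_tw_tR_t^2$. Suppose all $N_z\ge1$, and let $\delta_\times$ be the product weighting scheme with marginal probabilities $\delta_1,\ldots,\delta_K\in(0,1)$. Take $w_t=\delta_\times(z_t)/N_{z_t}$. The location-shifted regressors of Zhao and Ding (2022) are orthogonal under these weights, so the loss equals
$$\sum_{\mathcal K\subseteq[K]}(\hat\gamma_{\mathcal K}-\tau_{\mathcal K,\delta\times})^2\prod_{k\in\mathcal K}\delta_k(1-\delta_k).$$
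Here $\tau_{\mathcal K,\delta\times}$ is their general factorial effect, and the empty set indexes the weighted mean. Theorem 3 then concerns the errors in the factorial effects themselves.

### 5.2. Post-selection inference with robust standard errors

Assume now that every treatment in the design has $N_z\ge2$, and let sums over $z$ run over these treatments. Let $\hat Y(z)$ and $\hat S(z,z)$ be the sample mean and variance in group $z$. For a vector $g=\{g(z)\}$, put
$$\hat\tau_g=\sum_zg(z)\hat Y(z),\qquad\tau_g=\sum_zg(z)\bar Y(z),\qquad\hat V_g=\sum_zg(z)^2\hat S(z,z)/N_z .$$
Every coefficient of every full-rank factor-based regression equals $\hat\tau_g$ for a nonrandom $g$. Following Berk et al. (2013), we protect against arbitrary selection by covering a whole finite family $\mathcal G$ of such vectors.

Write $u_t=g(z_t)/N_{z_t}$ and $V_g=\sum_tu_t^2\sigma_t^2$, assumed positive. The largest influence of one run is
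$$\kappa=\max_{g\in\mathcal G}\max_t|u_t|R_t/V_g^{1/2}.$$

**Theorem 4.** There are universal constants $C_0,C_1>0$ with the following property. Let $0<\alpha<1$ and $L=\log(4|\mathcal G|/\alpha)$, and suppose $\kappa L^{1/2}\le C_0$. With probability at least $1-\alpha$ under complete randomization,
$$|\hat\tau_g-\tau_g|\le(1+C_1\kappa L^{1/2})(2L\hat V_g)^{1/2}\qquad\text{for all }g\in\mathcal G .$$

The bound holds for a $g$ chosen by any rule. When no run is unduly influential, $\kappa=O(N^{-1/2})$, and the factor in front tends to one provided $\log|\mathcal G|=o(N)$. For diverging $|\mathcal G|$, the multiplier $(2L)^{1/2}$ agrees to first order with the Normal Bonferroni value. Two replicates per treatment suffice. For the family of all coefficients in all specifications with at most $s$ terms, the condition becomes $sK=o(N)$.

The target $\tau_g$ of an unsaturated regression includes the contribution of omitted effects described in Theorem 4 of Zhao and Ding (2022). The intervals account for selection but do not remove that bias.

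## 6. Discussion and recommendations

The results have three implications for practice. First, a bound on a convex criterion proved for independent heteroskedastic errors need not be proved again for complete randomization; it suffices to apply it to the stretched model. Second, when many parameters are estimated, the risks of penalized regressions may be compared under the linear model. The unidentifiable association between potential outcomes has no first-order effect on them. Third, robust standard errors with a simultaneous critical value remain valid after very large specification searches.

Stratified randomization is covered by running our constructions independently within strata. Theorem 1 then holds with the stratum sizes in place of $N$. Theorems 2 and 3 hold with $B^2$ equal to the sum of its stratum-specific values.

The theory has limits. With a fixed number of parameters, $B^2$ is comparable to the risk, and the two frameworks do differ, as Neyman's formula shows. We do not claim that arbitrary model-based confidence regions keep their nominal levels. Theorem 3 does not cover greedy algorithms or tuning parameters estimated from the data, and in a fractional design it measures the error only at the treatments that are run.

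## Supplementary material

### A. A coupling of the two models

Take three mutually independent ingredients:

- the uniform variables $U=(U_1,\ldots,U_N)$;
- a uniformly random permutation $k=(k_1,\ldots,k_N)$ of $[N]$;
- rankings $b=(b_1,\ldots,b_N)$, where each $b_t$ is a possibly random bijection from the units to $[N]$, to be chosen later.

The runs pick units in decreasing order of $k_t$. At its turn, run $t$ faces a pool of $k_t$ units not yet picked. It lists them in increasing order of $b_t$ and picks the $\lceil k_tU_t\rceil$th, which we call $\rho(t)$.

Given $(k,b)$, each pick is uniform on its pool. Hence $\rho$ is a uniform permutation independent of $(k,b)$. Given $(k,b)$, the pool of run $t$ is a simple random sample of size $k_t$, and it does not depend on $U_t$.

Let $\hat p_{tr}$ be the proportion of that pool with $b_t$-rank at most $r$. Then
$$b_t\{\rho(t)\}\le r\quad\Longleftrightarrow\quad U_t\le\hat p_{tr}.\tag{A1}$$

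**Lemma A1.** Given $(\rho,b)$, the distribution of $U_t$ depends only on $j=b_t\{\rho(t)\}$. This distribution, denoted by $\nu_j$, is stochastically increasing in $j$.

*Proof.* Given $(\rho,k,b)$, the variable $U_t$ is uniform on $((J-1)/k_t,J/k_t]$, where $J$ is the position of $\rho(t)$ in the listed pool. Given only $(\rho,b)$, the size $k_t$ is uniform on $[N]$, and the rest of the pool is a simple random sample of $k_t-1$ of the other $N-1$ units. So $J-1$ is hypergeometric with $j-1$ marked units. This is stochastically increasing in $j$. ∎

**Lemma A2.** Write $p=p_r$ and $\hat p=\hat p_{tr}$. Then $E\hat p=p$, and
$$E\{(\hat p-p)^2\mid k\}\le p(1-p)/k_t,\qquad E|\hat p-p|\le p(1-p)(c_r-1).$$

*Proof.* The first two claims are the mean and variance formulas for simple random sampling. Since $Ek_t^{-1/2}\le2N^{-1/2}$, they give $E|\hat p-p|\le2\{p(1-p)/N\}^{1/2}$.

It remains to show that $E|\hat p-p|\le p(1-p)$. If $k_t=N$, then $\hat p=p$. Otherwise let $\check p$ be the corresponding proportion outside the pool, so that $\hat p-p=(1-k_t/N)(\hat p-\check p)$. Draw one unit inside the pool and one outside. They form a uniformly random pair of distinct units, so Jensen's inequality gives $E(|\hat p-\check p|\mid k)\le2p(1-p)N/(N-1)$. Hence
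$$E(|\hat p-p|\mid k)\le2p(1-p)(N-k_t)/(N-1).$$
The last fraction has mean $1/2$. ∎

### B. Proofs of Theorem 1, Proposition 1, and Corollary 1

*Proof of Theorem 1.* The mean and range of $Y_t^+$ follow from its definition and $c_r\le2$. Minkowski's inequality gives (3):
$$\{E(Y_t^+-\tilde Y_t)^2\}^{1/2}\le\sum_r(c_r-1)a_{tr}\{p_r(1-p_r)\}^{1/2}\le2R_tN^{-1/2}.$$

For (2), we choose the rankings so that $E(Y^+\mid\rho)=Y$. For $r\in[N-1]$ and $m=0,\ldots,N$, define
$$H_r(m)=\frac1N\sum_{j\le m}\big[\nu_j\{(0,p_r]\}-p_r\big],\qquad G_r(m)=\frac1N\sum_{j\le m}\{\mathcal I(j\le r)-p_r\}.$$
Both vanish at $m=0$ and $m=N$, because $U_t$ is uniform and so is the rank of $\rho(t)$. By Lemma A1, $H_r$ is concave. The function $G_r$ is linear on each side of $r$, with $G_r(r)=p_r(1-p_r)$. By (A1) and Lemma A2,
$$\begin{aligned}H_r(r)&=E\min(\hat p_{tr},p_r)-p_r^2=p_r(1-p_r)-\tfrac12E|\hat p_{tr}-p_r|\\&\ge p_r(1-p_r)\{1-(c_r-1)/2\}\ge G_r(r)/c_r .\end{aligned}$$
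The last step uses $(1-x/2)(1+x)\ge1$ on $[0,1]$. Concavity now gives
$$c_rH_r(m)\ge G_r(m)\qquad(m=0,\ldots,N).\tag{A2}$$
As $H_r\ge0$, this persists if $c_r$ is increased.

Fix $t$ and put $x_j=\int q_t^+\,d\nu_j$. Multiply (A2) by $Na_{tr}$ and sum over $r$. This shows that $x_1+\cdots+x_m$ is at least the sum of the $m$ largest values of $y_t$, with equality at $m=N$. So $x$ majorizes $y_t$.

A vector majorized by $x$ is a convex combination of permutations of $x$ (Marshall, Olkin and Arnold, 2011, Chapter 2). Hence there is a random ranking $b_t$ with
$$E\,x_{b_t(i)}=y_t(i)\qquad\text{for every unit }i .$$

Use these rankings, independently across runs, in the coupling of §A. By Lemma A1 and the independence of $b$ and $\rho$,
$$E(Y_t^+\mid\rho)=E\big(x_{b_t\{\rho(t)\}}\mid\rho\big)=y_t\{\rho(t)\}=Y_t .\tag{A3}$$
The entries $Y_t^+=q_t^+(U_t)$ are independent by construction. Jensen's inequality gives (2). ∎

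*Proof of Proposition 1.* Each run has one nonzero gap, at $p_r=\mu_t$, and there $c_r\le c$. Replacing that $c_r$ by $c$ in Theorem 1 gives $Y^+-\mu=c\tilde\epsilon$. ∎

*Proof of Corollary 1.* (i) Let $s$ be an upper $\alpha$ quantile of $\phi(Y^+)$, so that $m_\alpha=s+E\{\phi(Y^+)-s\}_+/\alpha$. The function $(\phi-s)_+$ is convex, so (2) gives $E\{\phi(Y)-s\}_+\le\alpha(m_\alpha-s)$. Markov's inequality gives the claim if $m_\alpha>s$. Otherwise $\phi(Y)\le s$ almost surely.

(ii) The independent variables $u_t(Y_t^+-\mu_t)$ are centered and bounded by $2m$. By (3) and Minkowski's inequality, their sum has standard deviation at most $v^{1/2}+2m$. Bernstein's bound on the moment generating function (Boucheron, Lugosi and Massart, 2013, Theorem 2.10) passes to $\sum_tu_t\epsilon_t$ by (2). The Chernoff bound then gives the claim.

(iii) We use Theorem 6.10 of the same book. If $f$ is convex and 1-Lipschitz, and its arguments are independent and each confined to an interval of length one, then $\operatorname{pr}(f>Ef+x)\le e^{-x^2/2}$.

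The variables $Y_t^+/R_t$ have range at most two. So the upper $a$ quantile of $\phi(Y^+)$ is at most $E\phi(Y^+)+\{8\log(1/a)\}^{1/2}$. Averaging over $a\in(0,\alpha)$ and using Jensen's inequality gives $m_\alpha\le E\phi(Y^+)+\{8(L+1)\}^{1/2}$. By (3), $E\phi(Y^+)\le E\phi(\tilde Y)+2$. Now apply (i). ∎

### C. Proof of Theorem 2

Call $\xi:\mathbb R^N\to\mathbb R^N$ monotone if $\langle\xi(y)-\xi(y'),y-y'\rangle\ge0$ for all $y,y'$. Any choice of subgradients of a convex function is monotone.

**Lemma A3.** There is a coupling of $Y$ and $\tilde Y$ under which every $\xi$ satisfies
$$E\langle\xi(Y),Y-\tilde Y\rangle\le B\{E\|\xi(Y)\|^2\}^{1/2}.\tag{A4}$$
There is a second coupling under which every monotone $\xi$ satisfies
$$E\langle\xi(\tilde Y),\tilde Y-Y\rangle\le B\{E\|\xi(\tilde Y)\|^2\}^{1/2},\tag{A5}$$
and under which $E\|Y-\tilde Y\|^2\le N^{1/2}B^2/4$.

*Proof.* In both couplings $\tilde Y_t=q_t(U_t)$. For the first, use the rankings of §B. By (A3), the left side of (A4) equals $E\langle\xi(Y),Y^+-\tilde Y\rangle$. By (3), $E\|Y^+-\tilde Y\|^2\le B^2$. The Cauchy–Schwarz inequality gives (A4).

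For the second, let $b_t$ rank the units in decreasing order of $y_t$. By (A1),
$$\tilde Y_t-Y_t=\sum_ra_{tr}\{\mathcal I(U_t\le p_r)-\mathcal I(U_t\le\hat p_{tr})\}.\tag{A6}$$

Fix $t$, and condition on $k$ and on all $U_s$ with $s\ne t$. This fixes the $\hat p_{tr}$ and leaves $U_t$ uniform. Let $f(u)$ be the value of $\xi_t(\tilde Y)$ when $U_t=u$, and put $\|f\|_2^2=\int_0^1f^2$. Since $\xi$ is monotone and $q_t$ is nonincreasing, $f$ is nonincreasing. The conditional mean of $\xi_t(\tilde Y)(\tilde Y_t-Y_t)$ is $\sum_ra_{tr}\int_{\hat p_{tr}}^{p_r}f$.

Drop the subscripts. If $\hat p<p$, the average of $f$ over $(\hat p,p)$ is at most its average over $(0,p)$, which is at most $\|f\|_2\,p^{-1/2}$. If $\hat p>p$, the average of $-f$ over $(p,\hat p)$ is at most its average over $(p,1)$, which is at most $\|f\|_2(1-p)^{-1/2}$. In both cases
$$\int_{\hat p}^pf\le\|f\|_2\,|\hat p-p|\,\{p(1-p)\}^{-1/2}.$$

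Now condition on $k$ alone. Since $\tilde Y$ is independent of $k$, we have $E(\|f\|_2^2\mid k)=E\xi_t(\tilde Y)^2$. Lemma A2 and the Cauchy–Schwarz inequality give
$$E\{\xi_t(\tilde Y)(\tilde Y_t-Y_t)\mid k\}\le R_t\,k_t^{-1/2}\{E\xi_t(\tilde Y)^2\}^{1/2}.$$
Use $Ek_t^{-1/2}\le2N^{-1/2}$, sum over $t$, and apply the Cauchy–Schwarz inequality once more to obtain (A5).

Finally, (A6) and Lemma A2 give $E|\tilde Y_t-Y_t|\le R_tN^{-1/2}$. As $|\tilde Y_t-Y_t|\le R_t$, we obtain $E\|Y-\tilde Y\|^2\le N^{-1/2}\sum_tR_t^2=N^{1/2}B^2/4$. ∎

Convexity gives $\phi(y)-\phi(y')\le\langle\nabla\phi(y),y-y'\rangle$. Applying (A4) and (A5) with $\xi=\nabla\phi$ proves the two inequalities of Theorem 2. The last bound in Lemma A3 proves the statement without convexity. ∎

### D. Proof of Theorem 3

For $\lambda>0$ and $y\in\mathbb R^N$, define
$$\Psi_\lambda(y)=\max_d\Big\{\langle y-\mu,d\rangle-\frac\lambda2\|d\|^2-\operatorname{pen}(\mu+d)\Big\}.$$
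The maximum is attained. Completing the square shows that $\mu+d$ is optimal exactly when it solves (4) with data $\mu+(y-\mu)/\lambda$ and penalty $\operatorname{pen}/\lambda$. Let $d_\lambda(y)$ be the chosen maximizer. The function $\Psi_\lambda$ is convex for any penalty, being a maximum of affine functions, and $d_\lambda$ is a subgradient.

Put $\psi(\lambda)=E\Psi_\lambda(Y)$, $\tilde\psi(\lambda)=E\Psi_\lambda(\tilde Y)$, and $M(\lambda)=E\|d_\lambda(Y)\|^2$. Then $M=M(1)$ and $\tilde M(\lambda)=E\|d_\lambda(\tilde Y)\|^2$. For $\lambda<\lambda'$, inserting each maximizer in the other problem gives
$$\frac{\lambda'-\lambda}2M(\lambda')\le\psi(\lambda)-\psi(\lambda')\le\frac{\lambda'-\lambda}2M(\lambda).\tag{A7}$$
The same holds with tildes. In particular, $M(\cdot)$ and $\tilde M(\cdot)$ are nonincreasing.

*Part (i).* With a convex penalty, the objective at $\lambda=1$ is at most $\Psi_1-\|d-d_1\|^2/2$, by strong concavity. Hence, for $s>0$,
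$$\Psi_{1+s}\le\Psi_1-\tfrac12\min_d\big(\|d-d_1\|^2+s\|d\|^2\big)=\Psi_1-\frac{s\|d_1\|^2}{2(1+s)} .$$
Write $x=M^{1/2}$ and $\tilde x=\tilde M^{1/2}$. Apply Theorem 2 to $\Psi_1$ and $\Psi_{1+s}$, and use (A7) and monotonicity:
$$\frac{sx^2}{2(1+s)}\le\psi(1)-\psi(1+s)\le\tilde\psi(1)-\tilde\psi(1+s)+B(x+\tilde x)\le\frac{s\tilde x^2}2+B(x+\tilde x).$$
So $x^2\le(1+s)\tilde x^2+(1+1/s)\,2B(x+\tilde x)$. Minimizing over $s$ gives $x\le\tilde x+\{2B(x+\tilde x)\}^{1/2}$.

The same argument applies with the two models exchanged, so $(x-\tilde x)^2\le2B(x+\tilde x)$. The claim follows because $(x-\tilde x)^2\ge(x^{1/2}-\tilde x^{1/2})^2(x+\tilde x)$.

*Part (ii).* For $\eta>0$ and $d=d_{\lambda+\eta}(y)$, we have
$$\Psi_\lambda(y')\ge\Psi_{\lambda+\eta}(y)-\langle d,y-y'\rangle+\eta\|d\|^2/2 .$$
Take expectations with $(y,y')=(Y,\tilde Y)$ under the first coupling of Lemma A3, and with $(y,y')=(\tilde Y,Y)$ under the second. Since $Bx-\eta x^2/2\le B^2/(2\eta)$ for all $x$,
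$$\psi(\lambda+\eta)\le\tilde\psi(\lambda)+\frac{B^2}{2\eta},\qquad\tilde\psi(\lambda+\eta)\le\psi(\lambda)+\frac{B^2}{2\eta}.\tag{A8}$$

Let $s=h/2$ and $\eta=s^2$. By (A7) and (A8),
$$\frac s2M\le\psi(1-s)-\psi(1)\le\tilde\psi(1-s-\eta)-\tilde\psi(1+\eta)+\frac{B^2}\eta\le\frac{s+2\eta}2\tilde M(1-h)+\frac{B^2}\eta ,$$
$$\frac s2M\ge\psi(1)-\psi(1+s)\ge\tilde\psi(1+\eta)-\tilde\psi(1+s-\eta)-\frac{B^2}\eta\ge\frac{s-2\eta}2\tilde M(1+h)-\frac{B^2}\eta .$$
Divide by $s/2$ to finish. ∎

### E. Proof of Theorem 4

Fix $g$ and scale it so that $V_g=1$. Assume $\kappa L^{1/2}\le1$, and note that $L>1$. Below, $C$ denotes universal constants.

We have $\hat\tau_g-\tau_g=\sum_tu_t\epsilon_t$. Corollary 1(ii), applied to both signs, shows that with probability at least $1-2e^{-L}$,
$$|\hat\tau_g-\tau_g|\le(1+3\kappa L^{1/2})(2L)^{1/2}.\tag{A9}$$

Next write $\hat V_g=A-D(\epsilon)^2$, where
$$A=\sum_t\omega_t\epsilon_t^2,\qquad\omega_t=\frac{N_{z_t}}{N_{z_t}-1}u_t^2\le2u_t^2,\qquad D(x)^2=\sum_z\frac{g(z)^2}{N_z-1}\bar x_z^2 ,$$
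and $\bar x_z$ is the average of $x$ over the runs with treatment $z$. Put $\beta=ED(\tilde\epsilon)^2=\sum_tu_t^2\sigma_t^2/(N_{z_t}-1)$. Then $\beta\le1$ and $EA=1+\beta$.

Apply Corollary 1(ii) to the array $\{y_t(i)-\mu_t\}^2$ with weights $-\omega_t$. Its ranges are at most $R_t^2$ and its variances at most $R_t^2\sigma_t^2$, so we may take $m=2\kappa^2$ and $v=4\kappa^2$. With probability at least $1-e^{-L}$,
$$A\ge1+\beta-C\kappa L^{1/2}.$$

The function $D$ is a seminorm. Omitting runs with $R_t=0$, whose errors vanish, it satisfies $D(x)^2\le\sum_t\omega_tx_t^2\le2\kappa^2\sum_tx_t^2/R_t^2$. Corollary 1(iii) shows that with probability at least $1-e^{-L}$,
$$D(\epsilon)\le\beta^{1/2}+C\kappa L^{1/2}.$$

On these two events, $\hat V_g\ge1-C\kappa L^{1/2}$. For small enough $C_0$, combining this with (A9) gives the stated bound for $g$, except with probability $4e^{-L}=\alpha/|\mathcal G|$. A union bound over $\mathcal G$ completes the proof. ∎

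### F. Proofs of Propositions 2 and 3 and Remark 1

*Proof of Proposition 2.* Let $p=r/N$ and $W=\sum_t\tilde Y_t-r$, a centered binomial variable with variance $v\ge1/2$. Then $EW^4\le3v^2+v\le5v^2$, and Hölder's inequality gives $E|W|\ge(v/5)^{1/2}$. Define
$$\phi(x)=\max_{|A|=r}\sum_{t\in A}x_t-p\sum_tx_t .$$
This function is convex, positively homogeneous, $v^{1/2}$-Lipschitz, and unchanged by adding a constant to all coordinates. We have $\phi(\epsilon)=v$ and $E\phi(\tilde\epsilon)=v-E|W|/2$.

So (1) requires $1/c\le1-E|W|/(2v)$, which gives the first claim. If $r=1$, then $E|W|=2(1-1/N)^N$ and $v=1-1/N$, which gives the second. ∎

*Proof of Remark 1.* With the same $\phi$, the function $v^{-1/2}\phi$ has a design-based mean exceeding its model-based mean by $E|W|/(2v^{1/2})\ge1/5$. For $r=N/2$, the function $N^{-1/2}|\sum_tx_t|$ vanishes at $\epsilon$ and has mean at least $1/5$ at $\tilde\epsilon$.

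The distance to the set of binary vectors with $r$ ones vanishes at $Y$ and equals $|W|^{1/2}$ at $\tilde Y$. Its mean there has order $N^{1/4}$ by the central limit theorem and Jensen's inequality. ∎

*Proof of Proposition 3.* We use an allocation rule familiar from contention resolution (Feige and Vondrák, 2006). Draw $I_1,\ldots,I_N$ as in Definition 1. Give each drawn unit to a uniformly chosen run among those that drew it. Match the undrawn units uniformly to the remaining runs, and call the resulting permutation $\rho$.

The construction is invariant under relabeling the units and the runs. So $\rho$ is uniform, and given $\rho$, the index $I_t$ equals $\rho(t)$ with a constant probability $a$ and is otherwise uniform on the other units. The number of runs with $I_t=\rho(t)$ is the number of distinct draws, so $a=1-(1-1/N)^N$. Since the errors of each run sum to zero over the units,
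$$E(\tilde\epsilon_t\mid\rho)=\Big(a-\frac{1-a}{N-1}\Big)\epsilon_t=\epsilon_t/c_N^* .$$
Jensen's inequality gives (1), and Proposition 2 gives optimality. ∎
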